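# $Q$-Reflexive Banach Spaces without the Radon–Nikodým Property

Claude

*Autonomous unpublished manuscript*

All Banach spaces in this article are complex, and all polynomials are continuous and scalar valued. Let $\mathcal P({}^nE)$ be the space of $n$-homogeneous polynomials on $E$, and let $\mathcal P_w({}^nE)$ consist of those which are weakly continuous on bounded sets. We say that $E$ has property (W) if these two spaces coincide for every $n$. By [4], each $P\in\mathcal P_w({}^nE)$ has a unique extension $\tilde P$ to $E''$ which is weak\* continuous on bounded sets, and $\|\tilde P\|=\|P\|$. When $E$ has (W) we therefore obtain operators
$$J_n:\widehat{\bigotimes}_{n,s,\pi}E''\to\mathcal P({}^nE)',\qquad J_n(\otimes_n x)(P)=\tilde P(x).$$
Aron and Dineen [2] call a space with (W) *$Q$-reflexive* if every $J_n$ is an isomorphism, so that $\mathcal P({}^nE)''$ is canonically $\mathcal P({}^nE'')$. Their main result [2, Theorem 5] concerns spaces with the following property.

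(S) No spreading model of a normalised weakly null sequence in $E$ has a lower $q$-estimate with $q<\infty$.

It states that all the spaces $\mathcal P({}^nE)$ have the Radon–Nikodým property (RNP) if $E'$ has RNP and the approximation property (AP), and that $E$ is $Q$-reflexive if $E''$ has RNP and AP. The role of (S) is that it implies (W) when $\ell_1\not\hookrightarrow E$ [2, Propositions 3 and 4].

Later versions of this theorem [12, 15, 16] replace (S) by (W) but keep RNP for $E''$; see also [9, 28]. Valdivia [27] and Boyd and Ryan [7] showed that the required duality holds whenever the space of polynomials contains no copy of $\ell_1$. We know of no earlier example of a $Q$-reflexive space whose bidual fails RNP.

In this article we replace RNP by a strictly weaker geometric condition, and we give conditions which are both necessary and sufficient for $Q$-reflexivity (Theorem 5 and Corollary 6). We then construct a $Q$-reflexive space whose bidual fails RNP. The same construction shows that RNP cannot be replaced by the absence of $\ell_1$ from $E'$ and $E''$, and that AP for $E''$ cannot be dropped.

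This leaves the question whether the absence of $\ell_1$ from all the spaces $\mathcal P({}^nE)$ already implies (W) when $E''$ has AP. It does not. We construct a reflexive space with a finite dimensional decomposition which fails (W), and on which all polynomials are generated by the weakly continuous ones together with a single quadratic form (Theorem 15).

A family $(x_a)$ has a *lower $q$-estimate* if there is $\delta>0$ such that $\|\sum c_ax_a\|\ge\delta(\sum|c_a|^q)^{1/q}$ for all finitely supported scalar families $(c_a)$. We write $\mathfrak c$ for the cardinality of the continuum.

**Definition 1.** *A Banach space $E$ has property* (L) *if, for every separable subspace $X$ of $E'$ and every $q<\infty$, no uncountable bounded family in $X'$ has a lower $q$-estimate. It has property* (A) *if, for every $n$, the polynomials $\tilde P$, $P\in\mathcal P_w({}^nE)$, are dense in $\mathcal P({}^nE'')$ for uniform convergence on compact sets.*

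The space $E''$ has RNP exactly when all these spaces $X'$ are separable, and this implies (L). Lower estimates lift through quotient maps, so (L) also holds if $E''$ itself contains no uncountable bounded family with a lower $q$-estimate for any $q<\infty$.

It is convenient to work on an arbitrary dual space $X'$. Let $K_X$ be its unit ball with the weak\* topology, and let $\mathcal P_{w^*}({}^nX')\subset C(K_X)$ be the space of $n$-homogeneous polynomials on $X'$ which are continuous on $K_X$. Evaluation again defines an operator
$$J_n:\widehat{\bigotimes}_{n,s,\pi}X'\to\mathcal P_{w^*}({}^nX')'.$$
We have $\mathcal P_w({}^nE)=\mathcal P_{w^*}({}^nE'')$. If $X_0\subset X$, composition with the restriction map embeds $\mathcal P_{w^*}({}^nX_0')$ isometrically in $\mathcal P_{w^*}({}^nX')$.

We use the $\ell_1$ theorem of Rosenthal and Dor [24, 10] in the following form.

**Proposition 2.** *Let $K$ be a compact Hausdorff space and let $(f_k)\subset C(K)$ be equivalent to the unit vector basis of $\ell_1$. After passing to a subsequence, there are scalars $\alpha$ and $\beta\ne0$, a closed set $K_0\subset K$ and a continuous surjection $(r_k):K_0\to\{-1,1\}^{\mathbb N}$ such that*
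$$|f_k-\alpha-\beta r_k|\le|\beta|/4\quad\text{on }K_0.\tag{1}$$
*There is a Radon probability $\mu$ on $K_0$ for which the $r_k$ are independent with mean zero.*

**Proof.** For $\alpha,\beta\in\mathbb Q+\mathrm i\mathbb Q$ with $\beta\neq0$, put $A_k^{\pm}=\{|f_k-\alpha\mp\beta|\le|\beta|/4\}$. By Rosenthal's combinatorial theorem [24], every subsequence has a further subsequence along which one of the following holds: all finite intersections $\bigcap A_k^{\theta_k}$ are nonempty, or no point lies in infinitely many $A_k^+$ and in infinitely many $A_k^-$.

If the first alternative never occurred, diagonalising over $(\alpha,\beta)$ would give a pointwise convergent, hence weakly Cauchy, subsequence of $(f_k)$. So it occurs for some $(\alpha,\beta)$. Put $K_0=\bigcap_k(A_k^+\cup A_k^-)$ and $r_k=\pm1$ on $A_k^\pm$. The map $(r_k)$ is onto by compactness, and we take for $\mu$ a lifting of Haar measure. ∎

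Part (a) of the next proposition is due to Valdivia [27] (see also [7]), and (c) is standard. Part (b) is related to the characterisations of spaces containing $\ell_1$ by integral operators in [25].

**Proposition 3.** *Let $X$ be a Banach space.*

*(a) If $\ell_1\not\hookrightarrow\mathcal P_{w^*}({}^nX')$, then $J_n$ is onto.*

*(b) If $J_{2n}$ is onto, then $\ell_1\not\hookrightarrow\mathcal P_{w^*}({}^nX')$.*

*(c) $J_n$ is injective if and only if $\mathcal P_{w^*}({}^nX')$ is dense in $\mathcal P({}^nX')$ for uniform convergence on compact sets. This holds if $X'$ has AP.*

**Proof.** (a) The evaluations at points of $K_X$ form a balanced, weak\* compact, norming set. This set therefore contains the extreme points of the dual ball. By Haydon's theorem [14], the dual ball of a space not containing $\ell_1$ is the norm closed convex hull of its extreme points. Thus $J_n$ maps the unit ball onto a dense subset of the unit ball, and so it is onto.

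(b) Suppose that $(f_k)$ is an $\ell_1$-sequence in $\mathcal P_{w^*}({}^nX')$ and apply Proposition 2. For $k\ne l$ we have $\int(r_k-r_l)^2d\mu=2$ and $\int|r_k-r_l|\,d\mu=1$. By (1),
$$\Big|\int(f_k-f_l)^2d\mu\Big|\ge\big(2-1-\tfrac14\big)|\beta|^2 .$$
Since $J_{2n}$ is onto, there are $x_i\in K_X$ and $(\lambda_i)\in\ell_1$ with $\int R\,d\mu=\sum\lambda_iR(x_i)$ for all $R\in\mathcal P_{w^*}({}^{2n}X')$. Along a subsequence of $(f_k)$ which converges at every $x_i$, the displayed integrals tend to zero. This is a contradiction.

(c) The dual of $\mathcal P({}^nX')$ with the compact open topology is $\widehat\bigotimes_{n,s,\pi}X'$ (see [9]), so the equivalence follows from the Hahn–Banach theorem. If $X'$ has AP, the powers $\psi^n$, $\psi\in X''$, span a dense subspace for this topology. By Goldstine's theorem each $\psi$ is a limit of elements of $X$, uniformly on compact sets. ∎

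The next result is the step which takes us beyond RNP. For $n=1$ it reduces to the known fact that the dual of a space containing $\ell_1$ contains $\ell_1(\mathfrak c)$.

**Proposition 4.** *Suppose that $\ell_1\hookrightarrow\mathcal P_{w^*}({}^nX')$ for some $n$, and let $n\geq1$ be least with this property. Then $X$ has a separable subspace $X_0$ such that $\mathcal P({}^nX_0')$ has at least $2^{\mathfrak c}$ elements and $X_0'$ contains a bounded family of cardinality $\mathfrak c$ with a lower $n$-estimate.*

**Proof.** Let $(f_k)$ be a normalised $\ell_1$-sequence in $\mathcal P_{w^*}({}^nX')$. By uniform continuity on $K_X$ and homogeneity, there is a separable $X_0\subset X$ such that every $f_k(x)$ depends only on $x|_{X_0}$. We may thus regard the $f_k$ as elements of $\mathcal P_{w^*}({}^nX_0')$. Apply Proposition 2 on the compact metrisable space $K=K_{X_0}$. By (1), the pointwise limits of $(f_k)$ along distinct free ultrafilters are distinct polynomials. This proves the first assertion.

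Let $A_k$ be the symmetric $n$-linear form of $f_k$. For positive integers $\nu_1,\dots,\nu_p$ with sum $n$ and $p\ge2$, consider the mixed term
$$F_{k,\nu}(x_1,\dots,x_p)=A_k(x_1^{\nu_1},\dots,x_p^{\nu_p}).$$
By polarisation these functions are continuous and uniformly bounded on $K^p$. We claim that $(F_{k,\nu})_k$ is relatively compact in $L_1(\mu^p)$.

The sections obtained by fixing all variables but one lie in bounded subsets of the spaces $\mathcal P_{w^*}({}^mX_0')$, $m<n$. These spaces do not contain $\ell_1$. By the $\ell_1$ theorem and dominated convergence, the sections form a relatively compact subset of $L_1(\mu)$. Given $\varepsilon>0$, there is therefore a conditional expectation $\mathbb E$ onto a finite $\sigma$-algebra which moves every section by at most $\varepsilon$ in $L_1(\mu)$. Applying $\mathbb E$ in one variable at a time gives
$$\|F_{k,\nu}-\mathbb E^{\otimes p}F_{k,\nu}\|_{L_1(\mu^p)}\le p\varepsilon .$$
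Since $\mathbb E^{\otimes p}$ has finite rank, the claim follows.

There are only finitely many $\nu$. After passing to a subsequence, we may therefore assume that every sequence $(F_{k,\nu})_k$ converges almost everywhere. Put $g_k=f_{2k}-f_{2k+1}$ and fix $m$. For $\mu^m$-almost every $(x_1,\dots,x_m)\in K_0^m$ we have
$$g_k\Big(\sum_i c_ix_i\Big)-\sum_i c_i^ng_k(x_i)\longrightarrow0\qquad\text{for all }(c_i)\in\mathbb C^m.$$
By the Borel–Cantelli lemma, almost every such point has a second property: for each choice of signs $\theta_i$ there are infinitely many $k$ with $(r_{2k}-r_{2k+1})(x_i)=2\theta_i$ for all $i\le m$.

Given $(c_i)$, choose the signs so that $|\sum\theta_ic_i^n|\ge\frac12\sum|c_i|^n$. For the corresponding $k$, (1) gives $|g_k(x_i)-2\beta\theta_i|\le|\beta|/2$. Since $\|g_k\|\le2$, we conclude that almost every $m$-tuple satisfies
$$\Big\|\sum_i c_ix_i\Big\|^n\ge\frac{|\beta|}4\sum_i|c_i|^n\qquad\text{for all }(c_i)\in\mathbb C^m.$$

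The measure $\mu$ is nonatomic. Mycielski's theorem [22] states that, if $R_m\subset K^m$ has full $\mu^m$-measure for every $m$, then there is a subset of $K$ of cardinality $\mathfrak c$ all of whose $m$-tuples of distinct points lie in $R_m$, for every $m$. This gives the required family. ∎

**Theorem 5.** *Let $E$ be a Banach space with* (W).

*(a) $\mathcal P({}^nE)$ has RNP for all $n$ if and only if $E'$ has RNP.*

*(b) $E$ is $Q$-reflexive if and only if it has* (A) *and no $\mathcal P({}^nE)$ contains $\ell_1$.*

*(c) If $E$ has* (L), *then no $\mathcal P({}^nE)$ contains $\ell_1$. Hence* (A) *and* (L) *together imply that $E$ is $Q$-reflexive.*

*(d) Suppose that $E''$ has AP. Then $E$ has* (A), *and $E$ is $Q$-reflexive if and only if $X'$ carries at most $\mathfrak c$ polynomials for every separable subspace $X$ of $E'$.*

**Proof.** (a) Necessity is the case $n=1$. Sufficiency is a routine separable reduction. Let $S$ be a separable subspace of $\widehat\bigotimes_{n,s,\pi}E$. Choose a separable $G\subset E$ such that each member of a countable dense subset of $S$ has arbitrarily nearly optimal representations using vectors of $G$. Then the norm of $P\in\mathcal P({}^nE)$ as a functional on $S$ is at most $\|P|_G\|$. The restrictions $P|_G$ lie in $\mathcal P_w({}^nG)\subset C(K_{G'})$, which is separable because $G'$ is. Hence $S'$ is separable, and $\mathcal P({}^nE)$ has RNP.

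Parts (b) and (c) follow from Propositions 3 and 4 with $X=E'$.

(d) Property (A) follows from Proposition 3(c). The cardinality condition is sufficient by Proposition 4 and (b). Conversely, let $E$ be $Q$-reflexive and let $X\subset E'$ be separable. By [26] there is a separable $X_1$, with $X\subset X_1\subset E'$, which admits a bounded linear extension operator $X_1'\to E''$. Thus $X_1'$ is isomorphic to a complemented subspace of $E''$ and has AP.

The space $H=\mathcal P_{w^*}({}^nX_1')$ is separable, and by (b) it does not contain $\ell_1$. Proposition 3 gives $\mathcal P({}^nX_1')\cong H''$. By the Odell–Rosenthal theorem [20, Theorem 2.e.7], $H''$ has at most $\mathfrak c$ elements. Since $X'$ is a quotient of $X_1'$, the same bound holds for $\mathcal P({}^nX')$. ∎

The following corollary strengthens both parts of [2, Theorem 5].

**Corollary 6.** *Let $E$ have* (S). *If $E'$ has RNP, then every $\mathcal P({}^nE)$ has RNP. If $E$ has* (L) *and $E''$ has AP, then $E$ is $Q$-reflexive.*

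**Proof.** In the first case $E$ is an Asplund space, so $\ell_1\not\hookrightarrow E$. In the second, Proposition 4 gives $\ell_1\not\hookrightarrow E'$, and hence $\ell_1\not\hookrightarrow E$. In both cases $E$ has (W) and Theorem 5 applies. ∎

To show that the gain is real, we construct spaces with (S) whose biduals are prescribed. The construction is that of James and Lindenstrauss [18], in Bellenot's form [5], with Tsirelson's norm in place of the $\ell_2$ norm as in [6].

Let $T$ be the Figiel–Johnson version of Tsirelson's space and let $T^*$ be its dual. We use the following facts from [8]. The space $T$ is reflexive, and its unit vectors $(e_p)$ form a normalised 1-unconditional basis. Moving the coordinates of a vector to the right, preserving their order, does not decrease its norm in $T$. Finally, if $u_1,\dots,u_k$ have successive supports contained in $[k,\infty)$, then
$$\sum_i\|u_i\|_T\le2\Big\|\sum_iu_i\Big\|_T,\qquad\Big\|\sum_iu_i\Big\|_{T^*}\le2\max_i\|u_i\|_{T^*}.\tag{2}$$

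**Proposition 7.** *For every separable Banach space $Z$ there is a space $E$ with* (S) *and* (W) *such that $E'$ is separable and has the bounded approximation property, and $E''\cong E\oplus Z'$.*

**Proof.** Let $Z_1\subset Z_2\subset\cdots$ be finite dimensional subspaces with dense union in $Z$. For a sequence $x=(x_n)$ with $x_n\in Z_n$, and an interval $I\subset\mathbb N$, put
$$v_I(x)=\sup\Big\|\sum_j\|x_{q_j}-x_{p_j}\|\,e_{p_j}\Big\|_T ,$$
where the supremum is over all finite systems $p_1<q_1<p_2<q_2<\cdots$ in $I$. Let $V$ be the Banach space of sequences for which
$$\|x\|=\max\{\sup_n\|x_n\|,\ v_{\mathbb N}(x)\}<\infty .$$
For $x\in V$ we have $v_{[N,\infty)}(x)\to0$. Otherwise, concatenating systems of pairs would contradict the bounded completeness of the basis of $T$. In particular $\lim x_n$ exists. The sequence $(0,\dots,0,z,z,\dots)$ has norm $\|z\|$, so $x\mapsto\lim x_n$ is a quotient map of $V$ onto $Z$. Let $Y$ be its kernel.

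Put $\pi_Nx=(x_1,\dots,x_N,0,0,\dots)$ and $\sigma_Nx=(x_1,\dots,x_N,x_N,x_N,\dots)$. At most one pair of a system straddles $N$, so $\|\pi_N\|\le2$. For $N<M$ we also have
$$\|(\sigma_M-\sigma_N)x\|\le v_{[N,M]}(x),\qquad\|x-\sigma_Nx\|\le v_{[N,\infty)}(x).\tag{3}$$
To see this, discard the pairs which contribute zero and move each remaining endpoint to the nearest point of the interval. This moves the $p_j$ only to the right. By (3), $V$ is separable and has the bounded approximation property. Since $\|\sigma_Nx-\pi_Nx\|=\|x_N\|$, the $\pi_N$ define a finite dimensional decomposition of $Y$.

We check that this decomposition is shrinking. Let $y_l$ be vectors in the unit ball of $Y$, supported on successive finite intervals $I_l$, and let $y=\sum a_ly_l$ be a convex combination. In a system of pairs, those contained in $I_l$ contribute $a_lu_l$, where $u_l\in B_T$ is supported in $I_l$. Among the other pairs, at most one has $p_j\in I_l$ and at most one has $q_j\in I_l$. For these we use the triangle inequality and move the term coming from $q_j$ to position $q_j$. We obtain
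$$\|y\|\le3\sup\Big\{\Big\|\sum_l a_lu_l\Big\|_T:u_l\in B_T,\ \operatorname{supp}u_l\subset I_l\Big\}=3\sup_{g\in B_{T^*}}\sum_la_l\|g|_{I_l}\|_{T^*}.$$
The functions $g\mapsto\|g|_{I_l}\|_{T^*}$ are continuous, uniformly bounded and pointwise null on the weakly compact set $B_{T^*}$. By Mazur's theorem, $\|y\|$ can be made arbitrarily small. So the decomposition is shrinking.

It follows that $Y''$ is the space of sequences with $\sup_N\|\pi_Nx\|<\infty$, which is $V$ with an equivalent norm. Put $E=Y'$. Then $E'\cong V$ and $E''=Y'\oplus Y^\perp\cong E\oplus Z'$.

Let $(f_l)$ be normalised and weakly null in $E$. As functionals on $V$, the $f_l$ have norm at most $2$. For fixed $N$ we have $\|f_l\sigma_N\|\to0$. For fixed $l$ we have $\|f_l-f_l\sigma_M\|\to0$, because finitely supported functionals are dense in $E$. Passing to a subsequence, we find $N_1<M_1<N_2<M_2<\cdots$ with $\|f_l-f_l(\sigma_{M_l}-\sigma_{N_l})\|\le2^{-l}$. If $|F|\le\min F$ and $x\in B_Y$, then (3) and (2) give
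$$\sum_{l\in F}|f_l(x)|\le1+2\sum_{l\in F}v_{[N_l,M_l]}(x)\le5 .$$
This proves (S). Since $E'$ is separable, (W) follows. ∎

We apply this first to the complexifications of two classical tree spaces. Copies of $\ell_1$ in injective tensor products of such spaces were studied by Leung [17].

**Example 8.** *There is a $Q$-reflexive space with* (S) *and* (L) *whose bidual has AP and fails RNP.*

Let $Z$ be Hagler's space [13]. It has a basis, and if $F\subset Z'$ is the closed span of the coefficient functionals, then $Z'/F\cong c_0(\Gamma)$ with $|\Gamma|=\mathfrak c$. Let $E$ be given by Proposition 7. Then $E'$ is separable and $E''$ is not, so $E''$ fails RNP.

The space $Z'$, and hence $E''$, has AP by the following argument (compare [11]). Let $p_N$ be the basis projections and let $\rho:Z'\to Z'/F$ be the quotient map. Given a finite set $D\subset Z'$, choose a finite rank operator $R$ on $Z'/F$ which fixes $\rho(D)$, with $\|R\|$ bounded independently of $D$. Let $s$ be a linear lifting of $\rho$ on the range of $R$. The finite rank operators $p_N'+(I-p_N')sR\rho$ converge to the identity on $D$. Their norms are eventually bounded independently of $D$, because $\limsup_N\|(I-p'_N)\phi\|\le C\|\rho\phi\|$ for all $\phi\in Z'$.

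It remains to check (L). The subspace $F_1=E\oplus F$ is separable and $E''/F_1\cong c_0(\Gamma)$. Suppose that an uncountable bounded family $(x_a)_{a\in A}$ in $E''$ has a lower $q$-estimate with constant $\delta$. Choose a countable $A_0\subset A$ such that every point of $F_1$ has the same distance to $\operatorname{span}\{x_a:a\in A_0\}$ as to $\operatorname{span}\{x_a:a\in A\}$. For a finite sum $y=\sum_{a\notin A_0}c_ax_a$ and $f\in F_1$ we get
$$\delta\|c\|_q\le\operatorname{dist}\big(y,\operatorname{span}\{x_a:a\in A_0\}\big)\le2\|y-f\|.$$
Thus $c_0(\Gamma)$ contains a bounded sequence with a lower $q$-estimate. This is impossible, since disjoint differences of a weakly Cauchy subsequence would have a subsequence equivalent to the basis of $c_0$. So $E$ has (L), and it is $Q$-reflexive by Corollary 6.

**Example 9.** *There is a space with* (S) *and* (W) *which is not $Q$-reflexive, although $E''$ has AP and neither $E'$ nor $E''$ contains $\ell_1$.*

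Take for $Z$ the James tree space. By [19], $\ell_1\not\hookrightarrow Z'$ and, with $F$ as above, $Z'/F\cong\ell_2(\Gamma)$ with $|\Gamma|=\mathfrak c$. Hence $E''$, and therefore $E'$, does not contain $\ell_1$. As in Example 8, $E''$ has AP. The polynomials $\sum_{\gamma\in M}\xi_\gamma^2$, $M\subset\Gamma$, on $\ell_2(\Gamma)$ give $2^{\mathfrak c}$ polynomials on $E''$. Since $E'$ is separable, Theorem 5(d) shows that $E$ is not $Q$-reflexive.

**Example 10.** *There is a space with* (S) *and* (W) *which is not $Q$-reflexive, although $E''$ is separable and $E'$ has the bounded approximation property.*

Let $G$ be a separable reflexive space without AP, and take $Z$ with $Z'=G\oplus G'$. By Grothendieck's criterion [20, Theorem 1.e.4] there are $g_i\in G$ and $g_i'\in G'$, with square summable norms, such that $\sum g_i'(g)g_i=0$ for all $g\in G$ and $\sum g_i'(g_i)=1$. The tensor
$$u=\sum_i\big(\otimes_2(g_i+g_i')-\otimes_2(g_i-g_i')\big)\in\widehat{\bigotimes}_{2,s,\pi}E''$$
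annihilates $\phi^2$ for every $\phi\in E'$. These squares span a dense subspace of $\mathcal P_w({}^2E)$, because $E'$ has AP [4]. Hence $J_2u=0$. But $u$ takes the value $2$ on the polynomial $(x,g,g')\mapsto g'(g)$ on $E''\cong E\oplus G\oplus G'$, so $u\neq0$.

We now turn to property (W). The construction below uses an injective coding of the kind introduced by Maurey and Rosenthal [21]. For sequences $x,y$ we use the bilinear pairing $\langle x,y\rangle=\sum_px(p)y(p)$, and we put $\Theta(x)=\langle x,x\rangle$. The plan is to give small norm to long sums on which $\Theta$ remains small, and to do this for enough sums that no essentially different polynomial remains bounded.

Let $D_j$ be the set of $z\in c_{00}$ with coordinates in $\mathbb Q+\mathrm i\mathbb Q$ such that $|\operatorname{supp}z|\le j$ and $\|z\|_{\ell_1}\le j$. For even $j$, a *history of weight $j$* is a tuple $h=(j;z_1,\dots,z_r)$ with $r\ge0$ and $z_1,\dots,z_r\in D_j$. A *label of weight $j$* is either such a history or one additional symbol $*_j$. Fix an injection $\nu$ from the countable set of all labels into $\mathbb N$.

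For a label $a$, define $S_a$ linearly on the vectors of $c_{00}$ supported in $[\nu(a),\infty)$ by
$$S_ae_p=e_{p^2+\nu(a)} .$$
Each $S_a$ preserves the pairing, and different labels use disjoint sets of coordinates. Let $\Gamma_j$ be the set of coordinates used by the labels of weight $j$. The sets $\Gamma_j$ are pairwise disjoint.

For a history $h$ of weight $j$, and $z$ supported in $[\max\{\nu(h),\nu(*_j)\},\infty)$, put
$$w_hz=\mathrm i\,S_{*_j}z+S_hz,\qquad y_hz=z+w_hz .$$
Whenever we write these expressions, we require them to be defined. Direct calculation gives
$$\langle w_hz,w_{h'}z'\rangle=\begin{cases}-\langle z,z'\rangle&\text{if }h\ne h'\text{ and }h,h'\text{ have the same weight},\\0&\text{otherwise.}\end{cases}\tag{4}$$
Consequently, if $h,h'$ have weight $j$ and $z,z'$ vanish on $\Gamma_j$, then
$$\langle y_hz,y_{h'}z'\rangle=\begin{cases}\langle z,z'\rangle&\text{if }h=h',\\0&\text{otherwise.}\end{cases}\tag{5}$$

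Fix an injection $\kappa$ which assigns an even integer greater than $j$ to each tuple $(j;h_1,\dots,h_r)$, where $j$ is odd, $r\ge0$ and the $h_i$ are histories. Integers $m_j\ge2$ will be chosen below, and we set $n_j=m_j^{\,j}$. We define sets $\mathcal V_j\subset c_{00}$ as follows.

For even $j$, $\mathcal V_j$ consists of the vectors
$$\sum_{r=1}^{n_j}y_{h_r}z_r,\qquad h_r=(j;z_1,\dots,z_{r-1}),$$
where each $z_r\in D_j$ vanishes on $\Gamma_j$ and satisfies $|\Theta(z_r)|\le1/n_j$, and the summands have successive supports.

For odd $j$, $\mathcal V_j$ consists of the vectors
$$\sum_{r=1}^{n_j}\theta_r\,w_{h_r}z,$$
where $z\in D_j$, $|\theta_r|=1$, and each $h_r$ is a history of weight $\kappa(j;h_1,\dots,h_{r-1})$.

From now on, $\pi_N$ denotes restriction to the coordinates in $[1,N^2]$.

**Proposition 11.** *If $v,v'\in\mathcal V_j$, then $\|v\|_\infty\le j$, $|\operatorname{supp}v|\le3jn_j$, and $|\langle\pi_Nv,v'\rangle|\le5j^2$ for all $N$.*

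**Proof.** The vector $v$ is a sum of at most $3n_j$ disjointly supported copies of elements of $D_j$, with unimodular factors. This gives the first two assertions.

Let $j$ be even. Then $\pi_Nv$ is an initial sum $\sum_{r\le t}y_{h_r}z_r$ plus a restriction of one further summand. The latter contributes at most $3j^2$ to the pairing with $v'$. By (5), the former contributes the sum of $\langle z_r,z_r'\rangle$ over those $r\le t$ for which $h_r=h_r'$. For all such $r$, except possibly the last, we have $z_r=z_r'$. So this sum has modulus at most $1+j^2$.

Let $j$ be odd. Then $\pi_Nv$ has the same form as $v$, with $z$ restricted to $[1,N)$. Since $\kappa$ is injective, $h_r$ and $h'_{r'}$ can be distinct and of equal weight only when $r=r'$ is the first index at which the two sequences of histories differ. By (4), at most one term of the pairing is nonzero, and it has modulus at most $j^2$. ∎

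Split a nonempty finite set $F\subset\mathbb N$ into consecutive groups of $1,2,4,\dots$ elements. By (2),
$$\sum_{p\in F}|x(p)|\le2(1+\log_2|F|)\,\|x\|_T.\tag{6}$$
Hence the decreasing rearrangements of all vectors in $B_T$ are dominated by one square summable sequence. In particular $T\subset\ell_2$, and a bounded sequence in $T$ which tends to zero uniformly also tends to zero in $\ell_2$.

We now choose, recursively, $m_k$, $\delta_k>0$ and bounded sets $C_k\subset T$. Take $R_k\ge k$ such that $C_j\subset R_kB_T$ for all $j<k$. Choose $\delta_k$ so small that every $y$ in
$$U_k=\{y\in T:\|y\|_T\le k,\ \|y\|_\infty\le\delta_k\}$$
satisfies $|\langle x,y\rangle|\le2^{-k}$ for all $x\in R_kB_T$. Choose $m_k$ so large that
$$2kR_k\big(1+\log_2(3km_k^{\,k})\big)\le2^{-k}m_k,\qquad5k^2\le2^{-k}m_k^2 .$$
Let $C_k$ be the closed absolutely convex hull in $T$ of
$$U_k\cup\{\pi_Nv/m_k:v\in\mathcal V_k,\ N\in\mathbb N\}.$$
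It is the unit ball of an equivalent norm $|\cdot|_k$ on $T$, for which every $\pi_N$ is a contraction. By Proposition 11 and (6), $|\langle x,y\rangle|\le2^{-k}$ whenever $y\in C_k$ and $x\in R_kB_T\cup C_k$. Therefore
$$\|y\|_\infty\le2^{-k}|y|_k,\qquad|\langle x,y\rangle|\le2^{-\max(j,k)}|x|_j|y|_k.\tag{7}$$

Let $\Sigma$ be the space of sequences $(u_j)$ in $T$ with $(|u_j|_j)_j\in T^*$, normed by $\|(|u_j|_j)_j\|_{T^*}$. By (7), the map $(u_j)\mapsto\sum u_j$ is continuous from $\Sigma$ into $c_0$. We denote its range, with the quotient norm, by $E_\Theta$. Note that $\|x\|_{E_\Theta}\le|x|_j$ for every $j$. In particular the inclusions $\ell_1\subset T\subset E_\Theta$ are continuous, and
$$\|v\|_{E_\Theta}\le m_j\qquad(v\in\mathcal V_j).\tag{8}$$

**Proposition 12.** *The space $E_\Theta$ is reflexive, and the $\pi_N$ define a monotone finite dimensional decomposition of it. The pairing extends to a bilinear form of norm at most $3$ on $E_\Theta$, and $\Theta$ is not weakly sequentially continuous.*

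**Proof.** A $T^*$-sum of reflexive spaces is reflexive, and so is any quotient of it. Acting on each summand, the $\pi_N$ are contractions of $\Sigma$ which converge strongly to the identity. The same is therefore true on $E_\Theta$.

If $x=\sum u_j$ and $x'=\sum u_k'$, then (7) and dominated convergence give
$$\lim_N\langle\pi_Nx,x'\rangle=\sum_{j,k}\langle u_j,u_k'\rangle .$$
The bound follows from $\sum_{j,k}2^{-\max(j,k)}=3$. Finally, $(e_p)$ is weakly null and $\Theta(e_p)=1$. ∎

A bounded sequence in $E_\Theta$ is weakly null exactly when it is coordinatewise null. We call $(x_k)$ a *$\lambda$-sequence* if it is weakly null and $\Theta(x_k)\to\lambda$.

**Proposition 13.** *Let $(x_k)$ be a $0$-sequence and let $\varepsilon>0$. After passing to a subsequence, there are weakly null sequences $(z_k)$ and $(t_k)$, an integer $s$ and a constant $C$ such that $\|x_k-z_k-t_k\|\le\varepsilon$ and the following hold.*

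*(i) $z_k\in D_s$, $\min\operatorname{supp}z_k\to\infty$ and $\Theta(z_k)\to0$. For each even $j\ge s$, $z_k$ vanishes on $\Gamma_j$ for all large $k$.*

*(ii) $\|\sum_{k\in F}t_k\|\le C$ whenever $|F|\le\min F$, and $\sup_{\|y\|\le1}|\langle t_k,y\rangle|\to0$.*

**Proof.** By scaling we may assume that $\|x_k\|<1$; the coordinates of $z_k$ are made rational only at the end. Fix $0<\eta<1$. Lift $(x_k)$ to the unit ball of $\Sigma$, pass to a weakly convergent subsequence, and subtract the limit, which lies in the kernel of the quotient map. This gives weakly null liftings $u^k=(u^k_j)_j$ of norm at most $2$.

We may assume that $|u_j^k|_j\to a_j$ for each $j$. Then $(a_j)\in T^*$, and we choose $J$ with $\|(a_j)_{j>J}\|_{T^*}<\eta$. Passing to a further subsequence, we find $J<J_1<J_2<\cdots$ such that the parts of $u^k$ indexed by $(J,J_k]$ and by $(J_{k+1},\infty)$ each have norm less than $\eta$. Put
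$$b_k=\sum_{j\le J}u_j^k,\qquad t_k=\sum_{J_k<j\le J_{k+1}}u_j^k .$$
Then $\|x_k-b_k-t_k\|\le2\eta$. By (2) and (7), $(t_k)$ is weakly null and satisfies (ii).

The sequence $(b_k)$ is coordinatewise null and bounded in $T$. Choose $l$ with $\|b_k\|_T\le\eta l$ for all $k$. The coordinates of $b_k$ of modulus at most $\eta\delta_l$ form a vector in $\eta U_l$, whose norm in $E_\Theta$ is at most $\eta$. Let $z_k^0$ consist of the remaining coordinates. Since $(b_k)$ is bounded in $\ell_2$, their number and size are bounded independently of $k$. Moreover $\min\operatorname{supp}z_k^0\to\infty$, with the convention $\min\emptyset=\infty$.

We have $\|x_k-z_k^0-t_k\|\le3\eta$. Together with (ii) and $\Theta(x_k)\to0$, this gives
$$\limsup_k|\Theta(z_k^0)|\le3(6\eta+9\eta^2)\le45\eta .$$
Add to $z_k^0$ a vector $\zeta_ke_{p_k}$, where $p_k\ge k$ lies outside its support and $\zeta_k^2=-\Theta(z_k^0)$. Then perturb the nonzero coordinates into $\mathbb Q+\mathrm i\mathbb Q$, with errors tending to zero, and call the result $z_k$. We have $\Theta(z_k)\to0$ and $\limsup\|x_k-z_k-t_k\|=O(\sqrt\eta)$, which is less than $\varepsilon$ when $\eta$ is small.

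Finally, pass to a subsequence such that each $\Gamma_j$ meets $\operatorname{supp}z_k$ either for all large $k$ or for only finitely many $k$. The $\Gamma_j$ are disjoint and the supports have bounded size, so the first case occurs for only finitely many $j$. Any sufficiently large $s$ now satisfies (i). ∎

**Proposition 14.** *If $(x_k)$ is a $0$-sequence, then $P(x_k)\to0$ for every $P\in\mathcal P({}^dE_\Theta)$ and every $d\ge1$.*

**Proof.** We use induction on $d$, the case $d=1$ being clear. Let $d\ge2$. By the induction hypothesis, for every fixed $x$ and every $0$-sequence $(\xi_k)$,
$$P(x+\xi_k)-P(x)-P(\xi_k)\to0.\tag{9}$$

Suppose that the assertion fails for $P$. By Proposition 13 and the uniform continuity of $P$ on bounded sets, we may assume that $x_k=z_k+t_k$, with (i) and (ii). After passing to a subsequence and rescaling $P$, we may also assume that $P(x_k)\to1$.

Let $h$ be a history of weight at least $s$. Then $x_k+w_hz_k=t_k+y_hz_k$ is defined for large $k$. It is a $0$-sequence by (5), (i) and (ii). Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and call $h$ *bad* if
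$$\big|\lim_{\mathcal U}P(x_k+w_hz_k)-1\big|\ge\tfrac12 .$$

We first show that every sufficiently large even $j$ is the weight of a bad history. Suppose that $j\ge s$ is even and that no history of weight $j$ is bad. We choose $n_j\le k_1<\dots<k_{n_j}$ successively, writing
$$h_r=(j;z_{k_1},\dots,z_{k_{r-1}}),\qquad b_r=\sum_{l\le r}\big(t_{k_l}+y_{h_l}z_{k_l}\big),\qquad b_0=0 .$$
The requirements on the $r$-th summand in the definition of $\mathcal V_j$ hold for all large $k_r$. Since $h_r$ is not bad, (9) allows us to arrange also that $\operatorname{Re}P(b_r)\ge\operatorname{Re}P(b_{r-1})+\frac12$. By (8) and (ii), $\|b_{n_j}\|\le m_j+C$. Thus
$$\tfrac12m_j^{\,j}\le\|P\|(m_j+C)^d,$$
which is false for large $j$.

Now let $j\geq s$ be large and odd. By what we have just proved, we can choose bad histories $h_1,\dots,h_{n_j}$ successively, with $h_r$ of weight $\kappa(j;h_1,\dots,h_{r-1})$. For large $k$, (8) gives
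$$\Big\|\sum_r\theta_r\,w_{h_r}z_k\Big\|\le m_j\qquad\text{whenever }|\theta_r|=1 .$$
It follows that $\sum_r|R(w_{h_r}z_k)|\le\|R\|\,m_j^{\,l}$ for every $l$-homogeneous polynomial $R$ with $l\geq1$. Indeed, choose $\theta_r$ with $\theta_r^lR(w_{h_r}z_k)\ge0$, multiply the $\theta_r$ by independent uniformly distributed $l$-th roots of unity, and average the value of $R$ at the sum. The mixed terms vanish, as in [3].

Let $M=\sup\|x_k\|$. By Cauchy's inequalities, the homogeneous parts of $w\mapsto P(x_k+w)-P(x_k)$ have norm at most $\|P\|(M+1)^d$. Hence
$$\sum_{r=1}^{n_j}\big|P(x_k+w_{h_r}z_k)-P(x_k)\big|\le d\,\|P\|(M+1)^dm_j^{\,d}.$$
Since every $h_r$ is bad, the limit of the left side along $\mathcal U$ is at least $\frac12m_j^{\,j}$. This is a contradiction for large $j$. ∎

**Theorem 15.** *Every $P\in\mathcal P({}^nE_\Theta)$ has a unique representation*
$$P=\sum_{0\le l\le n/2}\Theta^lP_l,\qquad P_l\in\mathcal P_w({}^{n-2l}E_\Theta),$$
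*where $\mathcal P_w({}^0E_\Theta)=\mathbb C$. Consequently every $\mathcal P({}^nE_\Theta)$ is separable, has RNP and contains no copy of $\ell_1$. The space $E_\Theta$ has* (A) *and* (L) *but fails* (W).

**Proof.** Fix a free ultrafilter $\mathcal U$. For a $\lambda$-sequence $y=(y_k)$, define an operator on the space of all polynomials on $E_\Theta$ by
$$(\tau_yP)(x)=\lim_{\mathcal U}P(x+y_k).$$
Let $y'$ be a $\lambda'$-sequence. For given $P$ and $x$, we can choose $k_i,l_i\to\infty$ such that $\langle y_{k_i},y'_{l_i}\rangle\to0$ and
$$(\tau_y\tau_{y'}P)(x)=\lim_iP(x+y_{k_i}+y'_{l_i}).\tag{10}$$
Here $(y_{k_i}+y'_{l_i})$ is a $(\lambda+\lambda')$-sequence.

If $\lambda+\lambda'=0$, then Proposition 14 and (10) show that $\tau_y$ and $\tau_{y'}$ are inverse to each other. Since $(\zeta e_k)$ is a $\zeta^2$-sequence, such a $y'$ always exists. By the uniqueness of inverses, $\tau_y$ depends only on $\lambda$, and we denote it by $\tau_\lambda$. Subsequences of $\lambda$-sequences are again $\lambda$-sequences, so $P(x+y_k)\to(\tau_\lambda P)(x)$ in the ordinary sense. Now (10) gives $\tau_\lambda\tau_{\lambda'}=\tau_{\lambda+\lambda'}$.

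Let $P$ be $n$-homogeneous and put $H(x,\lambda)=(\tau_\lambda P)(x)$. The function $H(x,\zeta^2)=\lim P(x+\zeta e_k)$ is an $n$-homogeneous polynomial in $(x,\zeta)$ which is even in $\zeta$. We can therefore write
$$H\big(x,\lambda-\Theta(x)\big)=\sum_{0\le l\le n/2}\lambda^lP_l(x),\qquad P_l\in\mathcal P({}^{n-2l}E_\Theta).\tag{11}$$
Taking $\lambda=\Theta(x)$ gives $P=\sum\Theta^lP_l$.

If $(y_k)$ is a $\lambda'$-sequence, then $\Theta(x+y_k)\to\Theta(x)+\lambda'$ and $H(x+y_k,\lambda)\to H(x,\lambda+\lambda')$. The latter convergence is locally uniform in $\lambda$, because these functions are polynomials in $\lambda$ of bounded degree. Every weakly null sequence has a subsequence which is a $\lambda'$-sequence for some $\lambda'$. So the left side of (11) is weakly sequentially continuous in $x$ for every $\lambda$, and hence so is each $P_l$. Bounded subsets of $E_\Theta$ are weakly metrisable, and therefore $P_l\in\mathcal P_w({}^{n-2l}E_\Theta)$.

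For uniqueness, suppose that $\sum\Theta^lP_l=0$. Evaluating at $x+\zeta e_k$ and letting $k\to\infty$ gives $\sum(\Theta(x)+\zeta^2)^lP_l(x)=0$ for all $\zeta$. Thus every $P_l$ is zero.

By the open mapping theorem, $\mathcal P({}^nE_\Theta)\cong\bigoplus_l\mathcal P_w({}^{n-2l}E_\Theta)$. Since $E_\Theta$ is separable and reflexive, it has (L), and the summands are separable. They do not contain $\ell_1$, by Proposition 4. The space $\mathcal P({}^nE_\Theta)$ has RNP because it is a separable dual. Property (A) and the failure of (W) follow from Propositions 3(c) and 12. ∎

**Remarks.** (a) By Theorem 5, $Q$-reflexivity is the conjunction of (W), (A) and the absence of $\ell_1$ from all the spaces $\mathcal P({}^nE)$. Theorem 15 and Examples 9 and 10 show that no two of these conditions imply the third. We have not determined whether the sufficient condition (L) is also necessary.

(b) Since $E_\Theta$ is reflexive, evaluation still defines a map $\widehat\bigotimes_{2,s,\pi}E_\Theta\to\mathcal P({}^2E_\Theta)'$. By Proposition 3(c), the functional $P_0+c\,\Theta\mapsto c$ is not in its range. So $E_\Theta$ would fail to be $Q$-reflexive even if (W) were omitted from the definition.

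(c) Theorem 15 is a polynomial counterpart, in all degrees at once, of the scalar-plus-compact theorem of Argyros and Haydon [1] and of its recent reflexive version by Wang and Zhu [29]. The space $\mathcal P_w({}^2E_\Theta)$ is a closed hyperplane in a dual space, and hence is isomorphic to a dual space. It is not reflexive, since the bounded sequence $(\Theta\circ\pi_N)$ converges pointwise to $\Theta$. This contradicts the assertion in [23] that, for reflexive $E$ and $F$, the space $\mathcal P_w({}^nE;F)$ is either reflexive or not isomorphic to a dual space. The compact operators on the space of [29] contradict that assertion in the same way.
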